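# Geodesics of random Riemannian metrics are not minimizing: a short proof in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** LaGatta and Wehr proved that, for a class of random Riemannian metrics on the plane, the geodesic with given initial conditions is almost surely not minimizing. They conjectured the same in higher dimensions. We give a short, self-contained proof for all $d\ge2$. By Poincaré recurrence, almost every geodesic that minimizes length up to a bounded error minimizes it exactly. On the other hand, changing one Gaussian coordinate opens a shortcut beside a tail of any minimizing geodesic, which creates a bounded, nonzero error.

## 1. The result

### The model

Let $d\ge 2$, let $\mathrm{Sym}$ be the space of real symmetric $d\times d$ matrices, and let $\Omega=C^2(\mathbb R^d,\mathrm{Sym})$ with its Borel $\sigma$-algebra. Let $\mathbb P$ be a centered Gaussian law on $\Omega$ with covariance

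$$
\mathbb E\,\xi_{ij}(x)\xi_{kl}(y)=c(|x-y|)\,(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}), \tag{1}
$$

where $c$ is an even, compactly supported $C^2$ function with $c(0)>0$. The function $c$ may change sign.

Let $\varphi:\mathbb R\to(0,\infty)$ be smooth and nondecreasing. Applied to eigenvalues, it defines a smooth map from $\mathrm{Sym}$ to the positive definite matrices. The random Riemannian metric is

$$g_\xi(x)=\varphi(\xi(x)),$$

and we write $\rho_\xi$ for its distance function. We assume

$$
\varphi(u)>\inf\varphi\quad\text{for every }u\in\mathbb R, \tag{2}
$$

$$
\mathbb E\sqrt{\det g_\xi(0)}<\infty. \tag{3}
$$

This includes the model of LaGatta and Wehr [1, §1.1 and Appendix A]. Condition (2) holds whenever $\varphi$ is strictly increasing, and also whenever $\varphi(-\infty)=0$. Condition (3) follows from their polynomial upper bound on $\varphi$.

A geodesic $\gamma:[0,\infty)\to\mathbb R^d$ of constant Riemannian speed $\sigma>0$ is *minimizing*, or a *ray*, if $\rho_\xi(\gamma(s),\gamma(t))=\sigma|t-s|$ for all $s,t\ge0$. Balls, spheres, $|\cdot|$, dot products and $\operatorname{dist}$ are always Euclidean.

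**Theorem.** *Let $d\ge2$ and assume (1)–(3). For every $x\in\mathbb R^d$ and $v\in S^{d-1}$,*

$$\mathbb P(\text{the geodesic from }x\text{ in direction }v\text{ is minimizing})=0 .$$

By Fubini's theorem, the same holds for random initial conditions chosen independently of the metric.

### Previous work and what is new

An argument for this statement was sketched in LaGatta's thesis [2]. The case $d=2$, under two-sided polynomial growth conditions on $\varphi$ and its derivatives, is the Main Theorem of [1]. The case $d\ge3$ is conjectured there. I know of no other proof of the planar case, and of none in higher dimensions. A recent preprint [3] rules out doubly infinite minimizing paths for independent edge weights on $\mathbb Z^2$. It concerns a different model and is not used here.

The proof in [1] shows that a ray must eventually cross a bump of positive curvature and acquire conjugate points. It uses a shape theorem, percolation estimates at exit times, continuous disintegration of Gaussian measures, a strong local Markov property, and a construction in Fermi coordinates.

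The proof below needs none of these, nor curvature, Jacobi fields or completeness of the metric. It covers all $d\ge2$ and replaces the growth conditions by (3). The new point is to modify the metric *beside* the geodesic. The geodesic then does not move, so there is no need to condition on its past or to steer it.

Besides basic facts about ordinary differential equations and Gaussian variables, we use two classical theorems.

* **Liouville's theorem.** The time-one map of a divergence-free $C^1$ vector field on a Euclidean space is a volume-preserving diffeomorphism from its open domain onto its image.
* **Poincaré's recurrence theorem.** If a map preserves a finite measure, then almost every point of a measurable set returns to that set infinitely often.

Several ingredients have precedents. Lemma 1 is in the tradition of Geman–Horowitz [4] and Zirbel [5], whose method is also used in [1] to study the environment seen from the particle. We prove it by mass transport, as in [6]. Geodesics that minimize up to a bounded error are familiar in negative curvature; see [7]. Lemma 3 is an elementary case of the Cameron–Martin theorem. Local modification arguments are standard in first-passage percolation; see [8].

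## 2. Almost every geodesic of finite defect is a ray

For a geodesic $\gamma:[0,\infty)\to\mathbb R^d$ of $g_\xi$ with speed $\sigma>0$, put

$$e(t)=\sigma t-\rho_\xi(\gamma(0),\gamma(t)).$$

By the triangle inequality, $e$ is nonnegative and nondecreasing. Define the *defect* of $\gamma$ by

$$D(\gamma)=\lim_{t\to\infty}e(t)\in[0,\infty].$$

Then $\gamma$ is a ray if and only if $D(\gamma)=0$. The triangle inequality through $\gamma(n)$ gives $D(\gamma)\ge e(n)+D(\gamma(n+\cdot))$. Hence

$$
D(\gamma)<\infty\quad\Longrightarrow\quad D(\gamma(n+\cdot))\to0\ \text{ as }n\to\infty. \tag{4}
$$

We describe geodesics by their position $x$ and momentum $p=g_\xi(x)\dot x$. They solve Hamilton's equations for $H(x,p)=\frac12\,p\cdot g_\xi(x)^{-1}p$, whose vector field is $C^1$ and divergence-free. Let $\Phi_\xi$ be its time-one map.

For $\omega=(\xi,p)\in\Omega\times\mathbb R^d$, let $\gamma_\omega$ be the geodesic of $g_\xi$ that starts at $0$ with momentum $p$. Set

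$$X=\{\omega:\ \gamma_\omega\text{ exists for all }t\ge0\text{ and has speed in }(0,1]\}.$$

For $\omega\in X$ write $D(\omega)=D(\gamma_\omega)$. Both $X$ and $D$ are Borel, because geodesics depend continuously on $(\xi,p)$ and $\rho_\xi(x,y)$ is upper semicontinuous in $(\xi,x,y)$.

Let $\mu$ be the restriction of $\mathbb P\otimes\mathrm{Leb}$ to $X$. The momenta of speed at most $1$ form an ellipsoid whose volume is a constant times $\sqrt{\det g_\xi(0)}$. So $\mu$ is finite, by (3).

Write $\theta_x\xi=\xi(x+\cdot)$. By (1), each $\theta_x$ preserves $\mathbb P$. Define $T:X\to X$ by following the geodesic for unit time and recentering:

$$T(\xi,p)=(\theta_{x'}\xi,\,p'),\qquad\text{where }(x',p')=\Phi_\xi(0,p).$$

Thus $\gamma_{T^n\omega}=\gamma_\omega(n+\cdot)-\gamma_\omega(n)$.

**Lemma 1.** *The map $T$ preserves $\mu$.*

*Proof.* Let $A\subset X$ be Borel, and let $Q_z=z+[0,1)^d$ for $z\in\mathbb Z^d$. Write $(x',p')=\Phi_\xi(x,p)$ and put

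$$m(z,w)=\mathbb E\,\mathrm{Leb}\{(x,p)\in\operatorname{dom}\Phi_\xi:\ x\in Q_z,\ x'\in Q_w,\ (\theta_{x'}\xi,p')\in A\}.$$

Stationarity gives $m(0,w)=m(-w,0)$. The condition $(\theta_{x'}\xi,p')\in A$ says exactly that $(\theta_x\xi,p)\in T^{-1}A$. Therefore

$$
\begin{aligned}
\mu(T^{-1}A)&=\sum_w m(0,w)=\sum_z m(z,0)\\
&\le \mathbb E\,\mathrm{Leb}\{(x',p'):\ x'\in Q_0,\ (\theta_{x'}\xi,p')\in A\}=\mu(A).
\end{aligned}
$$

The first and last equalities use stationarity and Fubini's theorem, and the inequality is Liouville's theorem. Since $\mu$ is finite, the same inequality for $X\setminus A$ gives equality. ∎

**Lemma 2.** *The set $N=\{\omega\in X: 0<D(\omega)<\infty\}$ is $\mu$-null.*

*Proof.* Fix an integer $k\ge1$. By (4), each point of $\{1/k<D<\infty\}$ returns to that set only finitely often under $T$. So the set is null by Poincaré recurrence. Take the union over $k$. ∎

## 3. Changing one Gaussian coordinate

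Let $R=\max\operatorname{supp}c>0$. For $a\in\mathbb R$ and $y\in\mathbb R^d$, define $h_{a,y}\in\Omega$ by

$$h_{a,y}(x)=a\,c(|x-y|)\,I,$$

where $I$ is the identity matrix. This field vanishes outside the closed ball $\bar B(y,R)$.

**Lemma 3.** *The law of $\xi+h_{a,y}$ is absolutely continuous with respect to $\mathbb P$.*

*Proof.* Put $Z=\operatorname{tr}\xi(y)/(d\,c(0))$. By (1),

$$\mathbb E Z^2=\frac{2}{d\,c(0)}>0,\qquad \mathbb E[Z\xi(x)]=(\mathbb E Z^2)\,h_{1,y}(x).$$

Hence $\xi=Zh_{1,y}+\xi^\perp$, where $\xi^\perp$ is uncorrelated with $Z$. Being jointly Gaussian, they are independent. Adding $h_{a,y}$ leaves $\xi^\perp$ unchanged and replaces $Z$ by $Z+a$, whose law is equivalent to that of $Z$. ∎

## 4. A shortcut beside a ray

This section is deterministic. Every ray satisfies

$$
|\gamma(t)|\to\infty\quad\text{as }t\to\infty, \tag{5}
$$

because $\rho_\xi(\gamma(0),\cdot)$ is bounded on bounded subsets of $\mathbb R^d$. In particular, the image of a ray is closed and unbounded.

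**Lemma 4.** *Let $\xi\in\Omega$, and let $\gamma$ be a ray of $g_\xi$ that misses some closed ball of radius $R$. Then there is $(a,y)\in\mathbb Q\times\mathbb Q^d$ such that $h_{a,y}$ vanishes on a neighborhood of $\gamma$, and the defect of $\gamma$ as a geodesic of $g_{\xi+h_{a,y}}$ lies in $(0,\infty)$.*

*Proof.* Let $\sigma$ be the speed of $\gamma$ and let $\Gamma$ be its image.

**Step 1: move the ball until it is tangent to the ray.** The open set

$$U=\{y:\operatorname{dist}(y,\Gamma)>R\}$$

is nonempty by hypothesis. Let $S$ be a sphere centered at $\gamma(0)$ that passes through a point of $U$. Its radius exceeds $R$. It meets $\Gamma$ by (5), so it is not contained in $U$. Since $d\ge2$, the sphere $S$ is connected, and so it contains a point $y_0\in\partial U$.

Then $\operatorname{dist}(y_0,\Gamma)=R$, and this distance is attained at some $q=\gamma(t_0)$. We have $t_0>0$, because $|y_0-\gamma(0)|>R$. Hence $v=\dot\gamma(t_0)$ is perpendicular to $q-y_0$.

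**Step 2: make a slightly smaller sphere cheap to travel along.** For this step, put the origin at $y_0$, so that $|q|=R$ and $q\cdot v=0$.

As $L\to\infty$, the matrix $\varphi(\xi(q)-LI)$ tends to $(\inf\varphi)I$. By (2), every eigenvalue of $\varphi(\xi(q))$ exceeds $\inf\varphi$. So we can fix $L>0$ with

$$\kappa:=\sqrt{v\cdot\varphi(\xi(q)-LI)\,v}\ <\ \sqrt{v\cdot\varphi(\xi(q))\,v}=\sigma .$$

For small $s>0$, let $r$ maximize $|c|$ on $[R-s^2,R]$. Then $c(r)\ne0$, by the definition of $R$. Put $a_0=-L/c(r)$ and $h=h_{a_0,y_0}$. With $\|\cdot\|$ the operator norm,

$$
h(x)=-LI\ \text{ if }|x|=r,\qquad \|h(x)\|\le L\ \text{ if }|x|\ge r. \tag{6}
$$

Join $\gamma(t_0)$ to $\gamma(t_0+s)$ by the following path $\beta$. Move radially inward to the sphere $|x|=r$, follow the curve

$$\alpha(t)=r\,\frac{\gamma(t)}{|\gamma(t)|},\qquad t_0\le t\le t_0+s,$$

and then move radially outward. We estimate the $g_{\xi+h}$-length of $\beta$ as $s\to0$.

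Since $\gamma$ is $C^2$ and $q\cdot v=0$, we have $|\gamma(t_0+s)|=R+O(s^2)$. The two radial pieces therefore have Euclidean length $O(s^2)$. They lie in $\{r\le|x|\le R+1\}$, where $\xi+h$ is bounded uniformly in $s$ by (6). So their $g_{\xi+h}$-length is also $O(s^2)$.

On the middle piece the metric is $\varphi(\xi(\alpha(t))-LI)$, again by (6). Uniformly in $t\in[t_0,t_0+s]$, we have $\alpha(t)\to q$ and

$$\dot\alpha=\frac r{|\gamma|}\Big(\dot\gamma-\frac{\gamma\cdot\dot\gamma}{|\gamma|^2}\,\gamma\Big)\to v .$$

So this piece has length $\kappa s+o(s)$.

Since $\kappa<\sigma$, we can fix $s$ so small that $\beta$ has $g_{\xi+h}$-length less than $\sigma s$.

**Step 3: move the ball off the ray.** Keep the path $\beta$ fixed. Its length in the metric $g_{\xi+h_{a,y}}$ is continuous in $(a,y)$. Since $U$ is open and $y_0\in\partial U$, there is a rational pair $(a,y)$ near $(a_0,y_0)$, with $y\in U$, for which this length is still less than $\sigma s$.

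Put $\xi'=\xi+h_{a,y}$ and $B=\bar B(y,R)$. The metrics $g_\xi$ and $g_{\xi'}$ agree on the complement of $B$, which is an open neighborhood of $\Gamma$. So $\gamma$ is a geodesic of $g_{\xi'}$ with the same speed $\sigma$. Its defect for $g_{\xi'}$ is positive, because $\beta$ is shorter than $\gamma|_{[t_0,t_0+s]}$.

**Step 4: the new defect is finite.** Let $K<\infty$ be the $\rho_\xi$-diameter of $B$. A path that misses $B$ has the same length in both metrics. For a path that meets $B$, the same is true of its parts before the first visit and after the last visit. The first and last points visited are within $\rho_\xi$-distance $K$ of each other. Hence $\rho_\xi\le\rho_{\xi'}+K$. Since $\gamma$ is a ray of $g_\xi$, this gives

$$\sigma t-\rho_{\xi'}(\gamma(0),\gamma(t))\le K\qquad\text{for all }t\ge0. \qquad\blacksquare$$

## 5. Proof of the Theorem

Let

$$F=\bigcup_{(a,y)\in\mathbb Q\times\mathbb Q^d}\{(\xi,p)\in X:\ (\xi+h_{a,y},\,p)\in N\}.$$

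By Lemma 2, Lemma 3 and Fubini's theorem, $\mu(F)=0$.

Suppose that $\omega\in X$ and that $\gamma_\omega$ is a ray. By (5), the tail $\gamma_\omega(n+\cdot)$ misses $\bar B(0,R)$ for some integer $n$. So $\gamma_{T^n\omega}$ is a ray that misses a closed ball of radius $R$, and Lemma 4 applies to it. The modification in that lemma leaves the metric unchanged near the ray, so it also leaves the initial momentum unchanged. Hence $T^n\omega\in F$. We have shown that

$$\{\omega\in X:\gamma_\omega\text{ is a ray}\}\subset\bigcup_{n\ge0}T^{-n}F,$$

and the right side is $\mu$-null by Lemma 1.

The initial velocity $g_\xi(0)^{-1}p$ is an invertible linear function of $p$, and being a ray depends only on its direction. So, by Fubini's theorem, the directions of rays from $0$ almost surely form a null subset of $S^{d-1}$. Writing $\pi(x,v)$ for the probability in the Theorem, we obtain

$$\int_{S^{d-1}}\pi(0,v)\,dv=0 .$$

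Finally, the covariance (1) is invariant under $\xi\mapsto O^{\mathsf T}\xi(x+O\,\cdot)\,O$ for every $x\in\mathbb R^d$ and every rotation $O$. Also $\varphi(O^{\mathsf T}AO)=O^{\mathsf T}\varphi(A)O$ for $A\in\mathrm{Sym}$. The law of the metric is therefore invariant under Euclidean motions. So $\pi(x,v)$ does not depend on $(x,v)$, and it equals $0$. ∎

**Remarks.**

1. The law of $\xi$ entered only through its Euclidean invariance, (3) and Lemma 3. The proof therefore also covers $\xi=\eta I$, where $\eta$ is a centered scalar $C^2$ Gaussian field with covariance $c(|x-y|)$: take $Z=\eta(y)/c(0)$ in Lemma 3. This includes the Gaussian conformal model studied in [9], when its transfer function is strictly increasing.
2. Like the Main Theorem of [1], the Theorem is qualitative. A separate result in [1] gives a conditional tail bound for the time at which minimality is lost, which we do not address.
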